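\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsthm,amssymb,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\title{Deterministic Median Selection with $2.8n+o(n)$ Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the worst-case number of comparisons needed to find the median of $n$ elements. The best known upper bound, $2.8752n+O(1)$, is due to Qin and Sun (2026), and its proof is non-constructive and computer-assisted. Our main result is an explicit deterministic algorithm that makes at most $2.8n+o(n)$ comparisons. For a general rank $k$, it makes at most $2.6n+0.4\min\{k,n-k\}+o(n)$. Earlier algorithms attach an element to a pivot and leave it there until the pivot is known to be too small or too large. Ours may use the element again before that. We pay for this reuse with a potential that charges different rates at different candidate positions of the median. The entire proof can be checked by hand.
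\end{abstract}

\section{Introduction}
In the selection problem, an algorithm receives $n$ distinct elements of an ordered set and must identify the $k$-th smallest by comparing two elements at a time. Blum, Floyd, Pratt, Rivest and Tarjan~\cite{BFPRT73} proved in 1973 that $5.4305n$ comparisons suffice. The best possible leading constant for the median has remained unknown since then.

Sch\"onhage, Paterson and Pippenger~\cite{SPP76} reduced the constant to $3$. About twenty years later, Dor and Zwick~\cite{DZ99} reached $2.95$, and reported $2.942$ for a more elaborate construction. Very recently, Qin and Sun~\cite{QS26} obtained $2.8752$. Their argument shows that a suitable strategy exists without exhibiting it, and it relies on tens of thousands of machine-checked cases.

These three algorithms follow a common design. They produce clusters, each consisting of a center, some elements below it and some elements above it. When almost all elements are in clusters, a counting argument shows that the largest center is too large or the smallest is too small. One side of that cluster is then discarded, and the other side is recycled. The design imposes two restrictions: every element of a cluster must be comparable with its center, and it must stay idle until the center is resolved. We consider the following question:
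\begin{quote}
\emph{Can the median be found with substantially fewer comparisons once these two restrictions are lifted?}
\end{quote}

\subsection{Problem Setup}
\begin{problem}[Selection]
The input consists of $n$ distinct elements with an unknown total order, and an integer $1\le k\le n$. The goal is to output the $k$-th smallest element, which we denote by $u^*$.
\end{problem}

\paragraph{Cost model.} Algorithms are deterministic and adaptive, and only comparisons between elements are charged. We write $V_k(n)$ for the optimal worst-case number of comparisons. The median is the case $k=\lceil n/2\rceil$.

\paragraph{Notation.} Logarithms are in base $2$, decimals are exact, and $O(\cdot)$ hides absolute constants. We assume that $n$ is large and set $h\coloneqq\lceil\sqrt{\log n}\,\rceil$. We use two sentinels $\pm\infty$, and we charge for a comparison with a sentinel although its answer is known.

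\subsection{Our Results}
We answer the question in the affirmative.
\begin{theorem}\label{thm:median}
There is a deterministic algorithm that finds the median of $n$ elements with at most $2.8n+O(n/\sqrt{\log n})$ comparisons.
\end{theorem}

\paragraph{General ranks.} Theorem~\ref{thm:median} is a special case of a bound in which small and large elements have different prices.
\begin{theorem}\label{thm:rank}
For every $1\le k\le n$, Algorithm~\ref{alg:main} finds the $k$-th smallest element with at most
\[
2.6k+3(n-k)+O\bigl(n/\sqrt{\log n}\bigr)
\]
comparisons.
\end{theorem}
Reversing the order if necessary, we get $V_k(n)\le 2.6n+0.4\min\{k,n-k\}+o(n)$. The corresponding bound in~\cite{QS26} is $2.8491n+0.0522\min\{k,n-k\}+O(1)$, whose linear term is larger at every rank. We do not determine the optimal constant for the median. Together with the lower bound of~\cite{QS26}, Theorem~\ref{thm:median} places it between $2.32$ and $2.8$.

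\subsection{Related Work}
\paragraph{Upper bounds.} We build on several ideas from earlier algorithms. Mass production of clusters, the sorted list of their centers, and the grafting of single elements and pairs onto a center are due to~\cite{SPP76}. The green factories of~\cite{DZ99} take credit for relations that survive among recycled elements. Qin and Sun~\cite{QS26} price the surviving relations systematically, and they also charge different rates on the two sides. For ranks far from the median, where much smaller constants are known, Dor and Zwick~\cite{DZ96} build clusters out of tournament winners. Our left and right moves do this with tournaments of size two. The only result that we use as a black box is that a set of $N$ elements can be split at its median with $O(N)$ comparisons~\cite{BFPRT73}.

\paragraph{Lower bounds and conjectures.} The lower bound for the median was raised to $2n-o(n)$ in~\cite{BJ85}, to $(2+\varepsilon)n$ in~\cite{DZ01}, and to $2.32n$ in~\cite{QS26}. Paterson~\cite{Pat96} conjectured that the right constant is $\log_{4/3}2\approx2.41$. A conjecture of Frances Yao would have implied an upper bound of $2.5n+o(n)$~\cite{SPP76}, but Tang and Sun~\cite{TS26} refuted that conjecture. With randomization, the optimal expected cost is $1.5n+o(n)$~\cite{FR75,CM89}.

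\paragraph{Vector-valued payoffs.} Our rule for choosing the next move is an instance of Blackwell's approachability strategy~\cite{Bla56}, in the form used for max-weight scheduling of queues~\cite{TE92}. We include the short argument that we need.

\section{Proof Overview}
This section is an informal account of the algorithm. The formal proof starts in Section~\ref{sec:state} and does not depend on it.

\subsection{Cheaper Eliminations via Stored Pairs}
The algorithm keeps a sorted list of pivots. Each gap between consecutive pivots is a guess for the position of $u^*$. Under a given guess, some elements are already known to be too small or too large. Let $a$ and $b$ be the numbers of small and large elements that remain to be identified. We would like the quantity
\[
(\text{comparisons made})+2.6a+3b-(\text{compared pairs available for reuse})
\]
never to increase, for all guesses at once.

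\paragraph{The central procedure.} Our basic procedure spends three comparisons per step and attaches two elements to some center. It keeps every center balanced, so each step identifies one element whether the center turns out to be too small or too large. This gives the price $3$. Moreover, at least half of the elements above a center have beaten a private partner. We store $0.4$ such pairs per element above the center. If the center is too small, these pairs can be used again, and each saves one comparison. This lowers the price of a small element to $2.6$.

\paragraph{Why this is not enough.} The loser of a stored pair is on neither side of the center. For the median, the procedure can run out of input with about $5n/12$ elements below centers, $5n/12$ above centers, and $n/6$ losers. No center is then certified to be too small or too large. Breaking up the pairs provides new input, but it restores the price $3$.

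\subsection{Finding Input via Three Sets of Prices}
Our remedy is to reuse elements that are attached to extreme pivots. The extreme guesses may learn nothing from these elements, so they must be compensated.

\paragraph{Changing the prices.} A guess far to the left has $a$ much larger than $b$. It can therefore afford to replace $2.6a+3b$ with $1.5a+6b$. Likewise, a guess far to the right can adopt $6a+1.5b$. This divides the gaps into three regions, separated by two pivots that we call walls.

Suppose that we run the central procedure between the walls on input that is undecided in the left and middle regions. A step costs $3$ and is worth $6$ on the left, so the net gains of the three regions are at least $(3,0,-3)$. Input that is undecided in the middle and right regions gives $(-3,0,3)$. Alternating between the two kinds of input thus satisfies every guess. We prove that whenever one kind is missing, a wall can be moved inward at essentially no cost. This is the step that limits us to the ratio $0.4$.

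\paragraph{Elements beyond the walls.} The input may also turn out to lie outside the middle region. We handle this with direct tests against the walls and with a second procedure, which achieves the prices of the outer regions. Each region keeps track of its debt. For any three debts, some move has a nonnegative debt-weighted gain on all outcomes, and so the debts stay $o(n)$.

\subsection{Two Technical Points}
First, the procedures create too many centers to insert all of them into the pivot list. We insert $O(h)$ per move and round the others. Second, the analysis of a move needs its input elements to have the same history. We therefore work with blocks of such elements, which are split but never merged. A block that has passed through $h$ moves is handed to a cruder method, and this happens to only $O(n/h)$ elements.

\section{Gaps, Blocks and Potentials}\label{sec:state}
\paragraph{Pivots and labels.} The \emph{pivots} form a sorted list that initially contains only $\pm\infty$. A \emph{gap} is an open interval between two consecutive pivots. Each element $u$ has a \emph{label}, consisting of two pivots with $\lo(u)\le u\le\hi(u)$. All labels start as $(-\infty,+\infty)$. To \emph{record} $u\le p$ means to replace $\hi(u)$ with $\min\{\hi(u),p\}$, and recording $u\ge p$ is symmetric. An element $p$ that becomes a pivot gets the label $(p,p)$.

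At a gap $t=(p,q)$, an element is \emph{low} if $\hi(u)\le p$, \emph{high} if $\lo(u)\ge q$, and \emph{free} otherwise. Let
\[
a_t\coloneqq k-\#\{\text{elements low at }t\},\qquad
b_t\coloneqq n+1-k-\#\{\text{elements high at }t\}.
\]
The gap is \emph{alive} if $a_t,b_t\ge1$. When a gap is split, every element keeps its status at both parts until its label changes. Labels only tighten, so the parts of a dead gap stay dead. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gaps}
From left to right, $a_t$ is non-increasing and $b_t$ is non-decreasing, so the alive gaps are consecutive. For gaps $t\le t'$, at least $a_{t'}+b_t-1$ elements are free at all gaps from $t$ to $t'$, with equality if $t=t'$. If no gap is alive, then $u^*$ is the pivot that separates the gaps with $b_t\le0$ from those with $a_t\le0$.
\end{lemma}

\paragraph{Regions.} Two pivots $\lambda\le\rho$ are the \emph{walls}. They start at $-\infty$ and $+\infty$ and only move toward each other. The \emph{regions} $\cL$, $\cM$ and $\cR$ consist of the alive gaps to the left of $\lambda$, between the walls, and to the right of $\rho$. An element or a set of elements is \emph{left-free} if it is free throughout $\cL\cup\cM$, \emph{right-free} if it is free throughout $\cM\cup\cR$, and \emph{fully free} if it is both.

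\begin{definition}[Blocks]\label{def:blocks}
The elements are partitioned into blocks. A block may contain disjoint \emph{stored pairs}, each consisting of two elements whose order is known. There are three kinds of blocks.
\begin{itemize}
\item A \emph{plain block} has a common label and no stored pairs.
\item A \emph{paired block} is a union of stored pairs. It has a common label, with $\hi\le\lambda$ or $\lo\ge\rho$.
\item A \emph{bundle} is a disjoint union $Y\cup Z$ with $|Z|=\lfloor0.4|Y|\rfloor\ge1$. Its stored pairs match each element of $Z$ to a larger element of $Y$. Each of $Y$ and $Z$ has a common label, and
\[
\lo(Z)\le\min\{\lambda,\lo(Y)\},\qquad \hi(Y)=\hi(Z)\ge\rho.
\]
The \emph{anchor} of the bundle is $\lo(Y)$. The bundle is \emph{clean} if $Z$ is fully free.
\end{itemize}
\end{definition}

Moving a wall inward preserves these conditions. A paired block is never free in $\cM$. In a bundle, $Z$ is free throughout $\cM$, and also at every gap where $Y$ is free. To \emph{dissolve} a block is to forget its stored pairs, which leaves one or two plain blocks.

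The \emph{depth} of a block is the number of moves that its elements have passed through. A block is either \emph{active} or \emph{retired}, and retired blocks are plain. We write $J$ for the number of retired elements.

\begin{definition}[Potential]
The potential of an alive gap $t$ is
\[
\Phi_t\coloneqq
\begin{cases}
1.5a_t+6b_t-e_t,& t\in\cL,\\
2.6a_t+3b_t-e_t,& t\in\cM,\\
6a_t+1.5b_t-e_t,& t\in\cR.
\end{cases}
\]
Here $e_t$ counts the stored pairs whose two elements are both free at $t$, with two exceptions: in $\cL$ all bundles are ignored, and in $\cR$ the bundles that are not clean are ignored.
\end{definition}

We call the coefficients of $a_t$ and $b_t$ the \emph{prices} of a low and a high element. Lemma~\ref{lem:gaps} gives $e_t\le(a_t+b_t)/2$, so $\Phi_t>0$.

\begin{definition}[Tidy state]
The state is \emph{tidy} if some gap is alive and the following conditions hold:
\begin{enumerate}
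\item Every active block has depth less than $h$.
\item No retired block is fully free.
\item Every gap between the walls is alive.
\item Every anchor is at most $\rho$, and every bundle anchored at $\rho$ is clean.
\end{enumerate}
\end{definition}

\section{The Moves}
A move starts in a tidy state, leaves the walls in place, and replaces one active block with blocks whose depth is larger by one. Its \emph{input} has one of four types:
\begin{description}
\item[Type 0.] A fully free plain or paired block, or the set $Z$ of a clean bundle.
\item[Type 1.] A left-free plain block or a left-free bundle.
\item[Type 2.] A right-free plain block or a right-free bundle.
\item[Type 3.] The set $Z$ of a bundle anchored at $\rho$. This set is fully free.
\end{description}
Types 1--3 are used only when $\cM\ne\emptyset$. A paired block can be fully free only if $\cL$ or $\cR$ is the sole nonempty region, and it is then used only in a left or a right move, respectively. When the input is a set $Z$, we dissolve its bundle and treat $Z$ as a plain block, unless stated otherwise.

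\subsection{The Procedures}
\paragraph{Tests.} A \emph{test} at a wall $p$ finds and records the side of $p$ on which each input element lies. For a stored pair, it compares the larger element with $p$ first, and compares the smaller one only if the larger exceeds $p$. Every other element takes one comparison. If the input is a set $Z$ and an element of $Z$ is found to exceed $\rho$, we record the same for its former partner.

\paragraph{Centers.} The other moves grow a private sorted list of \emph{centers} between two bounds. A prefix of this list consists of \emph{left} centers, and the rest are \emph{right} centers. We write $l$ for the largest left center, or the lower bound if there is none. Similarly, $r$ is the smallest right center, or the upper bound. Each center or bound $v$ owns a set $F_v$ of elements that are at most $v$, and a set $G_v$ of elements larger than $v$.

Each step takes a pair and possibly a single element. If the input has stored pairs, the steps use exactly these pairs, and singles come from the unmatched elements of $Y$. There are enough singles because $|Y|\ge2|Z|$. Otherwise, a pair is formed by comparing two unused input elements, and we stop when fewer than three unused elements remain.

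The \emph{central move} runs Algorithm~\ref{alg:central}, and the \emph{left move} runs Algorithm~\ref{alg:left}. In the latter, $f_v$ is the number of pairs added to $F_v$ after the creation of $v$, and $g_v\coloneqq|G_v|$.

\begin{algorithm}[htb]
\caption{One step of the central move, with bounds $\lambda$ and $\rho$}\label{alg:central}
Take a pair $u<w$\;
\uIf{$w>r$}{
  Add $w$ to $G_r$, and set $u$ aside as the \emph{partner} of $w$\;
  \If{$r\ne\rho$}{
    Take a single $s$\;
    \lIf{$s>r$}{add $s$ to $G_r$ and make $r$ a left center}
    \lElse{add $s$ to $F_r$}
  }
}
\uElseIf{$w<l$}{
  Add $u,w$ to $F_l$; if $l\ne\lambda$, make $l$ a right center\;
}
\Else{
  Create a right center $w$ with $F_w=\{u,w\}$ and $G_w=\emptyset$\;
}
\end{algorithm}

\begin{algorithm}[htb]
\caption{One step of the left move, with bounds $-\infty$ and $\lambda$}\label{alg:left}
Take a pair $u<w$\;
\uIf{$w<l$}{
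  Add $u,w$ to $F_l$; if now $f_l=3g_l+3$, make $l$ a right center\;
}
\uElseIf{$w>r$}{
  Add $w$ to $G_r$ and regard $u$ as unused; if $r\ne\lambda$, make $r$ a left center\;
}
\Else{
  Create a left center $w$ with $F_w=\{u,w\}$ and $G_w=\emptyset$\;
}
\end{algorithm}

The \emph{right move} is the mirror image of the left move, including the rounding and storing described below. Its bounds are $\rho$ and $+\infty$, and it compares the smaller element of each pair with the centers. If its input is a set $Z$, it uses the stored pairs of that bundle as its pairs. Both elements of such a pair are free throughout $\cR$, since the bundle is clean and its anchor is at most $\rho$.

The \emph{cost} of a step is $1$ for its pair, whether stored or newly formed, plus the number of further comparisons. A step \emph{belongs} to the center or wall whose sets it changes. Let $c_v$ be the total cost of the steps that belong to the center $v$.

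\paragraph{Rounding.} After the last step, let $c\coloneqq\sum_vc_v$. Choose the first center, the last center, and each center at which the prefix sum of the costs reaches or passes a new multiple of $c/h$. At most $h+2$ centers are chosen, and the centers strictly between two consecutive chosen ones have total cost at most $c/h$. Insert the chosen centers into the pivot list by binary search.

For each center $v$, let $v^-\le v\le v^+$ be the nearest chosen centers. Record $u\le v^+$ for $u\in F_v$, and record $u\ge v^-$ for $u\in G_v\cup\{v\}$. For the elements owned by a wall, record their relation to that wall.

\paragraph{New blocks.} We store pairs in two ways.
\begin{itemize}
\item In a central move, for each chosen center $p$, let $Y$ be the union of the sets $G_v$ with $v^-=p$. Let $Z$ consist of $\lfloor0.4|Y|\rfloor$ partners of elements of $Y$; there are enough by Lemma~\ref{lem:central} below. If $Z\ne\emptyset$, then $Y\cup Z$ becomes a bundle anchored at $p$.
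\item Consider the pairs added to $F_\lambda$ in a central move, and the pairs counted by the numbers $f_v$ in a left move. Each such pair is stored if its two elements now have equal labels. These pairs are grouped by label into paired blocks.
\end{itemize}
In every move, the remaining elements of the old block are grouped by label into plain blocks.

The new bundles satisfy Definition~\ref{def:blocks}. Indeed, the input was free throughout $\cM$ and had a common value of $\hi$. The winners and singles shared one old label, and so did the partners. In the second item, the labels can differ only if the pair came from a bundle. In a right move they never differ, because both elements receive the same new value of $\lo$ and already agree in $\hi$.

A move on a block of size $N$ creates $O(h)$ blocks. It makes at most $3N+O(h\log n)$ comparisons and at least $N/15-1$. For the lower bound, note that a bundle has at most $5|Z|$ elements, and that a step uses at most three elements.

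\subsection{The Analysis}
We first show that each center pays for its own steps, on whichever side of $u^*$ it lies.

\begin{lemma}\label{lem:central}
In a central move, suppose that $n_v$ steps belong to the center $v$. Then $c_v=3n_v$, at least half of the elements of $G_v$ have partners, and
\[
|F_v|\ge n_v,\qquad |G_v|+1\ge n_v,\qquad 2.6|F_v|+0.4|G_v|\ge c_v.
\]
\end{lemma}
\begin{proof}
Each such step takes a pair and makes two more comparisons. By induction on the steps, $(|F_v|,|G_v|)$ equals $(n_v,n_v)$ when $v$ is a left center and $(n_v+1,n_v-1)$ when it is a right center. This gives the inequalities. A step that enlarges $G_v$ adds one element with a partner and at most one without.
\end{proof}

\begin{lemma}\label{lem:left}
In a left move, every center $v$ satisfies
\[
1.5|F_v|\ge c_v,\qquad 6(g_v+1)+f_v\ge c_v,\qquad |F_v|+|G_v|\le\tfrac76|F_v|.
\]
\end{lemma}
\begin{proof}
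By induction, $3g_v\le f_v\le3g_v+2$ for a left center and $f_v=3g_v+3$ for a right center. Also, $|F_v|=2+2f_v$ and $c_v=3+2f_v+3g_v$. The first and third claims follow from $3g_v\le f_v$, and the second from $f_v\le3g_v+3$.
\end{proof}

Let $t$ be alive after a move, and let $t'$ be the gap that contained it before. The \emph{gain} at $t$ is the old value of $\Phi_{t'}$, minus the new value of $\Phi_t$, minus the number of comparisons in the move.

\begin{table}[htb]
\centering
\begin{tabular}{lll}
\toprule
Move & Type & Vectors, with coordinates $(\cL,\cM,\cR)$\\
\midrule
Central & 1 & $(3,0,-3)$, $(-2,2.2,-3)$, $(4,1,-2)$\\
Central & 2 & $(-3,0,3)$, $(-3,2.2,9)$, $(-2,1,-2)$\\
Central & 3 & $(3,0,0)$, $(-2,2.2,7)$, $(4,1,-4)$\\
\midrule
Left & 1, 3 & $(0,1.1,-1.5)$, $(3,-3,-4)$\\
Left & 0 & $(0,-1/15,10/3)$, $(3,-4,-4)$\\
Right & 0 & $(0,0,0)$, $(-3,-3,3)$\\
\midrule
Test at $\lambda$ & 1, 3 & $(5,-1,-2)$, $(-1,1.6,-1)$, $(10,-3,-3)$, $(4,-0.4,-2)$, $(-1,3.2,-2)$\\
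Test at $\lambda$ & 0 & $(5,-2,-2)$, $(-1,0.6,4)$\\
Test at $\rho$ & 2 & $(-1,2,-1)$, $(-1,-1,5)$, $(-2,3,-3)$, $(-2,0,3)$, $(-1,-2,10)$\\
Test at $\rho$ & 3 & $(5,2,-2)$, $(-1,-1,4)$\\
Test at $\rho$ & 0 & $(5,2,-2)$, $(-1,-2,4)$\\
\bottomrule
\end{tabular}
\caption{Guaranteed gains for the possible outcomes of each move.}\label{tab:gains}
\end{table}

\begin{lemma}\label{lem:gains}
Consider a move from Table~\ref{tab:gains} on a block of size $N$. Its execution determines a nonnegative combination $\gamma=(\gamma_\cL,\gamma_\cM,\gamma_\cR)$ of the vectors in its row, with $\|\gamma\|_2=O(N)$, such that the gain at each gap of a region $X$ is at least
\[
\gamma_X-O(N/h+h\log n).
\]
\end{lemma}
\begin{proof}
Fix a gap $t$ that is alive after the move. An element that was free and becomes low or high contributes its price, and no change of status contributes a negative amount. Other blocks can affect $e_t$ only by becoming clean, which helps.

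Each comparison contributes $-1$, and so does each stored pair of the old block that was counted in $e_t$. When the steps use stored pairs, their cost covers this loss. When a set $Z$ is treated as plain, we charge instead a \emph{fee} of $1$ per element of $Z$. The fee applies in $\cM$ and $\cR$ for type~0, and only in $\cR$ for type~3. The binary searches and the fees of the at most two unused elements go into the error term.

We make two preliminary observations. First, call a center $v$ \emph{below} $t=(p,q)$ if $v^+\le p$, and \emph{above} $t$ if $v^-\ge q$. All other centers satisfy $v^-\le p<q\le v^+$. They lie strictly between the same two consecutive chosen centers, so their total cost is $O(N/h)$, and we put it into the error term.

Second, suppose that $t\in\cL$ and the input is left-free. Then each pair added to $F_\lambda$ in a central move earns a \emph{refund} of $1$. So does each of the $f_v$ pairs of a center above $t$ in a left move. Indeed, either the pair is stored and is free at $t$, or it came from a bundle, in which case its unit of cost was never incurred in $\cL$.

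\paragraph{Central moves.} The three vectors in a row account for a step that belongs to a center, to $\lambda$, and to $\rho$, in this order.

Consider a center $v$. At $t\in\cM$, it yields $3(|G_v|+1)$ if it is above $t$. If it is below $t$, it yields $2.6|F_v|+0.4|G_v|$, because the pairs of the bundle anchored at $v^-$ are free at $t$. (Rounding the sizes of the sets $Z$ loses $O(h)$ in total.) In both cases the net gain is nonnegative by Lemma~\ref{lem:central}.

In $\cL$, the net gain is at least $6(|G_v|+1)-3n_v\ge3n_v$ for a left-free input, and at least $-3n_v$ always. In $\cR$, it is at least $6|F_v|-3n_v\ge3n_v$ for a right-free input, and at least $-3n_v$ always. For type~3, we subtract fees of at most $3n_v$ in $\cR$.

A step that belongs to $\lambda$ costs $3$. It yields $5.2$ in $\cM$, the refund in $\cL$ for a left-free input, and $12$ in $\cR$ for a right-free input. A step that belongs to $\rho$ costs $2$. It yields $3$ in $\cM$, and $6$ in $\cL$ for a left-free input. For type~3, either step also pays a fee of $2$ in $\cR$.

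\paragraph{Left moves.} We count the first vector $|F_v|$ times for each center $v$, and the second vector once for each step that belongs to $\lambda$.

At $t\in\cL$, a center below $t$ yields $1.5|F_v|$, and a center above $t$ yields $6(g_v+1)+f_v$, including refunds. Both are at least $c_v$ by Lemma~\ref{lem:left}. The same lemma bounds the cost by $1.5$ and the fees by $7/6$ per element of $F_v$. Each such element yields $2.6$ in $\cM$, and also $6$ in $\cR$ for types 0 and~3. This gives the first vectors, since $2.6-1.5-7/6=-1/15$ and $6-1.5-7/6=10/3$.

A step that belongs to $\lambda$ costs $3$ and yields $6$ in $\cL$. It pays the fee of only one element, since the other becomes unused again.

\paragraph{Right moves.} There are no fees. In $\cR$, each center has a nonnegative net gain by the mirror image of the argument above. Now consider $\cL$ and $\cM$, and let $H_v$ be the mirror image of $F_v$. All of $H_v$ becomes high in these regions. The smaller element of every input pair was fully free, so at least half of $H_v$ yields a price of at least $3$. This covers $c_v\le1.5|H_v|$. A step that belongs to $\rho$ costs $3$ and yields $6$ in $\cR$.

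\paragraph{Tests.} The first two vectors account for a single element that is found above and below the wall, respectively. Each entry is at most the price earned, minus one comparison, minus the fee. One entry needs a further argument, namely the $\cM$-coordinate when an element of a type-0 set $Z$ exceeds $\rho$. If its pair was counted in $e_t$, then both elements become high, and the gain is $6-2$. Otherwise no pair is lost, and the gain is $3-1$.

The last three vectors, where present, account for a pair from a bundle that lies above the wall, is split by it, or lies below it. These outcomes take $2$, $2$ and $1$ comparisons. The loss of the pair costs $1$ in $\cM$, at most $1$ in $\cR$, and nothing in $\cL$. Adding the prices gives the entries, again with one exception: the $\cR$-coordinate of a pair split by $\lambda$. If the bundle is not clean, this gain is at least $-2$. If it is clean, the smaller element was free in $\cR$, and the gain is $6-3$.

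\medskip
In all cases, the coefficients of the combination sum to $O(N)$.
\end{proof}

\section{From Moves to Selection}
\subsection{The Algorithm}
\paragraph{Tidying.} To tidy the state, apply the first applicable rule below until none applies.
\begin{enumerate}
\item Dissolve and retire an active block of depth $h$.
\item \emph{Halve} a fully free retired block. That is, split it at its median $p$ using~\cite{BFPRT73}, insert $p$ into the pivot list, and record the relation of each of its elements to $p$. The two halves and $\{p\}$ are retired blocks.
\item If $\lambda<\rho$ and the gap just right of $\lambda$ has $b_t\le0$, move $\lambda$ across it. If $\lambda<\rho$ and the gap just left of $\rho$ has $a_t\le0$, move $\rho$ across it.
\item Dissolve a bundle whose anchor exceeds $\rho$, or a bundle anchored at $\rho$ that is not clean.
\end{enumerate}
If an alive gap remains, the resulting state is tidy by the monotonicity in Lemma~\ref{lem:gaps}.

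\paragraph{Switches.} Suppose that $\cM\ne\emptyset$, and let $\Psi\coloneqq\max_{t\in\cM}\Phi_t$. A \emph{left switch} moves $\lambda$ across the first gap of $\cM$, which joins $\cL$. A \emph{right switch} moves $\rho$ across the last gap of $\cM$, which joins $\cR$. The potentials of the other gaps do not change. A switch is \emph{cheap} if the new potential of the switched gap is at most $\Psi+5J$.

\begin{algorithm}[htb]
\caption{Selection}\label{alg:main}
Split the input into $O(\sqrt n)$ active plain blocks of size at most $\sqrt n$ and depth $0$\;
Set the \emph{debts} $D=(D_\cL,D_\cM,D_\cR)$ to $(0,0,0)$\;
\While{true}{
  Tidy the state; as soon as no gap is alive, \Return the pivot given by Lemma~\ref{lem:gaps}\;
  Set the debt of each empty region to $0$\;
  Let $(x,y,z)\gets D/\|D\|_1$; if $D=0$, use the unit vector of any nonempty region\;
  Find the first line of Table~\ref{tab:rule} whose condition holds\;
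  \uIf{there is an input of a type listed in that line}{
    Perform the listed move on it, and let $\gamma$ be as in Lemma~\ref{lem:gains}\;
    $D\gets\max\{D-\gamma,0\}$, coordinate by coordinate\;
  }
  \lElse{perform a cheap switch}
}
\end{algorithm}

\begin{table}[htb]
\centering
\begin{tabular}{llll}
\toprule
Line & Condition & Type & Move\\
\midrule
(a) & $z\ge1/2$ & 0 & Right\\
(b) & $x+6z\ge2$ & 0 & Test at $\rho$\\
(c) & $x<3/13$ and $z\le x$ & 1 or 3 & Central\\
(d) & $x<3/13$ & 2 or 3 & Central if $z\le\theta$, otherwise test at $\rho$\\
(e) & $y\ge5/13$ & 1 or 3 & Test at $\lambda$\\
(f) & $x\le0.6y+4z$ & 0 & Test at $\lambda$\\
(g) & $y>2z$ & 1 or 3 & Left\\
(h) & always & 0 & Left\\
\bottomrule
\end{tabular}
\caption{The choice of move. In line (d), $\theta=1/6$ for type 2 and $\theta=1/5$ for type 3.}\label{tab:rule}
\end{table}

\subsection{The Analysis}
Table~\ref{tab:rule} is designed so that no outcome loses in the direction of the debts. We verify this in Appendix~\ref{app}.

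\begin{lemma}\label{lem:rule}
Let $x,y,z\ge0$ sum to $1$, and take the first line of Table~\ref{tab:rule} whose condition holds. For each type in that line, every vector in the corresponding row of Table~\ref{tab:gains} has a nonnegative inner product with $(x,y,z)$. If the line lists a type other than $0$, then $y>0$.
\end{lemma}

In particular, types 1--3 are requested only when $\cM\ne\emptyset$. If $\cL$ or $\cR$ is the sole nonempty region, the algorithm uses line (h) or line (a), respectively. Paired blocks are therefore used only as permitted.

The next lemma shows that the algorithm never gets stuck.

\begin{lemma}\label{lem:supply}
Every tidy state has an input of type $0$. Suppose further that $\cM\ne\emptyset$ and that there is no input of type $3$. If type $1$ or type $2$ is also unavailable, then there is a cheap switch.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gaps}, some element is fully free, and it is not retired. Either its block is plain or paired and fully free, or its block is a clean bundle. This proves the first claim.

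For the second claim, let $t_0$ and $t_3$ be the first and last alive gaps, and let $t_1$ and $t_2$ be the first and last gaps of $\cM$. We abbreviate $a_{t_i},b_{t_i},e_{t_i}$ to $a_i,b_i,e_i$. Among the stored pairs in bundles, let $\nu$ count those whose set $Z$ is right-free, and let $\sigma$ count the others. Let $\kappa\le\nu$ count those in clean bundles. Since there is no input of type~3, all anchors are smaller than $\rho$, so $e_2=\nu+\sigma$. A right switch therefore raises the potential of $t_2$ by at most
\begin{equation}\label{eq:switch}
3.4a_2-1.5b_2+\nu+\sigma-\kappa.
\end{equation}
If $Z$ is not right-free, then its whole bundle is low at $t_3$ but not at $t_2$. Exactly $a_2-a_3$ elements have this property, and a bundle has at least $3.5|Z|$ elements. Hence
\begin{equation}\label{eq:sigma}
3.5\sigma\le a_2.
\end{equation}

\paragraph{Case 1: no input of type 1.} No set $Y$ is left-free, since otherwise its bundle would be. Thus every $Y$ is high at $t_0$ but not at $t_2$, which gives $2.5(\nu+\sigma)\le b_2$. By Lemma~\ref{lem:gaps}, at least $a_2$ elements are left-free. Each of them is retired or lies in a set $Z$, and such a set is either fully free or not right-free. Hence $a_2\le\kappa+\sigma+J$. Using \eqref{eq:sigma}, we get
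\[
\nu+\sigma\ge a_2-J\qquad\text{and}\qquad\kappa\ge\tfrac57a_2-J.
\]
The quantity in \eqref{eq:switch} is then at most
\[
3.4a_2-2.75(\nu+\sigma)-\kappa\le\bigl(3.4-2.75-\tfrac57\bigr)a_2+3.75J\le3.75J,
\]
so the right switch is cheap.

\paragraph{Case 2: no input of type 2.} If a set $Z$ is right-free, then the corresponding $Y$ is not, and so $Y$ is high at $t_1$ but not at $t_2$. At least $b_1$ elements are right-free, and each of them is retired or lies in such a set $Z$. These facts give
\begin{equation}\label{eq:case2}
e_1\le\sigma,\qquad b_2\ge b_1+2.5\nu,\qquad\nu\ge b_1-J.
\end{equation}
We may assume that \eqref{eq:switch} is positive, as otherwise the right switch is cheap. By \eqref{eq:sigma} and \eqref{eq:case2},
\begin{equation}\label{eq:a2}
3.7a_2\ge3.4a_2+\sigma>1.5b_2-\nu\ge4.25b_1-2.75J.
\end{equation}
Also by \eqref{eq:case2},
\[
\Psi\ge\Phi_{t_2}=(2.6a_2-\sigma)+(3b_2-\nu)\ge(2.6a_2-\sigma)+9.5b_1-6.5J.
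\]
We bound the term $2.6a_2-\sigma$ in two ways. By \eqref{eq:sigma}, it is at least $8\sigma$. It is also at least $2.3a_2\ge0.6\cdot3.7a_2\ge2.55b_1-1.65J$, by \eqref{eq:a2}. Therefore
\[
\sigma+b_1\le\Psi/8+J\qquad\text{and}\qquad b_1\le\Psi/12+J.
\]
Finally, $2.6a_1+3b_1=\Phi_{t_1}+e_1\le\Psi+\sigma$. After a left switch, the potential of $t_1$ is at most
\begin{align*}
1.5a_1+6b_1
&=\tfrac{15}{26}(2.6a_1+3b_1)+\tfrac{111}{26}b_1\\
&\le\tfrac{15}{26}(\Psi+\sigma+b_1)+\tfrac{96}{26}b_1
\le\tfrac{199}{208}\Psi+\tfrac{111}{26}J\le\Psi+5J.
\end{align*}
So the left switch is cheap.
\end{proof}

We next bound the lower-order terms. Let $Q$ be the number of active blocks ever created. Let $S$ be the sum, over all moves, of the size of the block used.

\begin{lemma}\label{lem:small}
The algorithm terminates, with $Q\le n^{1/2+o(1)}$, $S\le hn$ and $J\le S/h$. Tidying makes $O(J+Q\log^2n)$ comparisons in total. All debts are at all times at most some $\Delta=O(n^{3/4}\sqrt h)$.
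\end{lemma}
\begin{proof}
A move creates $O(h)$ blocks of larger depth, and dissolving a block creates at most two plain ones. Depths never exceed $h$, so $Q\le\sqrt n\cdot O(h)^h=n^{1/2+o(1)}$. There are at most $Q$ moves. Every switch shrinks $\cM$, so the algorithm terminates. The sum of the depths of all elements is $S$, and retired elements have depth $h$. This gives $hJ\le S\le hn$.

Suppose that a block is halved at $p$. Its lower half can become fully free only when no alive gap lies to the right of $p$. Its upper half can do so only when none lies to the left. The algorithm stops if both conditions hold, so at most one half is ever halved again. A block of size $N$ at retirement thus costs $O(N+\log^2n)$ comparisons, including pivot insertions.

By Lemmas~\ref{lem:gains} and~\ref{lem:rule}, every move has $\langle D,\gamma\rangle\ge0$. Hence
\[
\|\max\{D-\gamma,0\}\|_2^2\le\|D-\gamma\|_2^2\le\|D\|_2^2+\|\gamma\|_2^2.
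\]
Resetting a debt does not increase the norm. Blocks have size at most $\sqrt n$, so the sum of $\|\gamma\|_2^2$ over all moves is $O(\sqrt n\,S)=O(n^{3/2}h)$.
\end{proof}

We can now prove the main bound.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Lemmas~\ref{lem:supply} and~\ref{lem:small}, the algorithm is well defined and terminates. Its output is correct by Lemma~\ref{lem:gaps}.

Let $\Phi^0\coloneqq2.6k+3(n+1-k)$ be the potential of the initial gap, and let $C$ be the number of comparisons made so far. Let $E$ be the running total of three quantities: the error terms from Lemma~\ref{lem:gains}, the comparisons made while tidying, and the stored pairs lost at retirement. We claim that the following bounds hold throughout:
\begin{align}
C+\Phi_t&\le\Phi^0+E+D_\cM&&\text{for }t\in\cM,\label{eq:invM}\\
C+\Phi_t&\le\Phi^0+E+D_X+\Delta+5J&&\text{for }t\in X,\ X\in\{\cL,\cR\}.\label{eq:invX}
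\end{align}
They hold initially, and resetting the debt of an empty region does not affect them.

\paragraph{Moves.} At a gap of region $X$, a move increases $C+\Phi_t$ by at most $-\gamma_X$ plus its error term. The debt $D_X$ increases by at least $-\gamma_X$, so both bounds are preserved.

\paragraph{Switches.} By \eqref{eq:invM}, we have $C+\Psi\le\Phi^0+E+\Delta$. A gap that undergoes a cheap switch therefore satisfies \eqref{eq:invX}.

\paragraph{Tidying.} Rules 1 and 2 increase $C+\Phi_t$ by no more than they increase $E$. Rule~3 does not change the regions. A bundle dissolved by Rule~4 is not counted in $\cL$ or $\cM$. If it is not clean, it is not counted in $\cR$ either. It remains to consider an anchor larger than $\rho$. A switch cannot cause this, since switches occur only when no bundle is anchored at $\rho$. So Rule~3 has just moved $\rho$ across a gap with $a_t\le0$, and then $\cR=\emptyset$. Thus Rule~4 changes no potential, and the claim follows.

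\paragraph{The final count.} Apply the claim to the last tidy state, which has an alive gap with $\Phi_t>0$. After that state, there is at most one move, costing $O(\sqrt n)$ comparisons, and one round of tidying. By Lemma~\ref{lem:small}, the final values satisfy
\[
C\le\Phi^0+E+2\Delta+5J+O(\sqrt n)\le\Phi^0+O(S/h+n^{0.8}).
\]
A move on a block of size $N$ makes at least $N/15-1$ comparisons, so $S\le15(C+Q)$. Thus $C\le\Phi^0+O(C/h+n^{0.8})$. For large $n$ this implies $C=O(n)$, and hence
\[
C\le2.6k+3(n-k)+O\bigl(n/\sqrt{\log n}\bigr).\qedhere
\]
\end{proof}

Theorem~\ref{thm:median} follows by taking $k=\lceil n/2\rceil$.

\appendix
\section{Technical Lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
An element that is low at a gap is low at all later gaps, and an element that is high at a gap is high at all earlier ones. This gives the monotonicity. It also shows that an element is free from $t$ to $t'$ exactly when it is neither high at $t$ nor low at $t'$. The number of such elements is at least
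\[
n-(n+1-k-b_t)-(k-a_{t'})=a_{t'}+b_t-1.
\]
For $t=t'$, the two excluded sets are disjoint.

Let $t=(p,q)$. If $a_t\le0$, then at least $k$ elements are at most $p$, so $u^*\le p$. Similarly, $b_t\le0$ implies $u^*\ge q$. No gap satisfies both conditions. The first gap has $a_t=k\ge1$, and the last has $b_t=n+1-k\ge1$. If no gap is alive, some pivot therefore has a gap with $b_t\le0$ on its left and a gap with $a_t\le0$ on its right. That pivot equals $u^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rule}]
We go through the lines in order, using $x+y+z=1$ and the failure of all earlier conditions.

\paragraph{Line (a).} The nonzero vector gives $6z-3\ge0$.

\paragraph{Line (b).} The two vectors give $5x+2y-2z\ge2-4z>0$ and $x+6z-2\ge0$.

\medskip
From now on $x+6z<2$, and in particular $z<1/3$.

\paragraph{Line (c).} Here $z\le x<3/13$, so $y>7/13$. The first and third vectors of both rows have nonnegative products because $x\ge z$. For the second vectors, $2.2y>15.4/13>2x+3z$.

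\paragraph{Line (d).} Here $x<z<1/3$, so $y>1/3$. In a central move, the first two vectors of either row have nonnegative products because $x<z$. For type~2 and $z\le1/6$, the third gives $1-3(x+z)\ge0$. For type~3 and $z\le1/5$, the third gives $4x+y-4z\ge1-5z\ge0$.

For a test on type~2, we have $z>1/6$, and the five products are
\[
3y-1,\qquad 6z-1,\qquad 3-5x-6z,\qquad 3z-2x,\qquad x+12z-2.
\]
All are positive; for the third, note that $3-5x-6z>1-4x>0$. For a test on type~3, we have $z>1/5$, and the products are $5x+2y-2z>0$ and $5z-1>0$.

\paragraph{Line (e).} Here $x\ge3/13$, $y\ge5/13$ and $z<1/3$. The five products are
\begin{align*}
6x-1-z&\ge\tfrac5{13}-\tfrac13>0,\\
2.6y-1&\ge0,\\
13x-3&\ge0,\\
4.4x-0.4-1.6z&\ge\tfrac8{13}-\tfrac8{15}>0,\\
x+5.2y-2&\ge0.
\end{align*}

\medskip
In the remaining lines, $y<5/13$.

\paragraph{Line (f).} The inequality $x+6z<2$ is equivalent to $5x>4-6y$, so $x>22/65>2/7$. The products are $7x-2>0$ and $0.6y+4z-x\ge0$.

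\paragraph{Line (g).} Since $y>2z$, we have $y>0$ and $1.1y-1.5z\ge0$. The failure of line (f) means that $1.6y+5z<1$. The second product is therefore
\[
3-6y-7z=3-1.4(1.6y+5z)-3.76y>1.6-3.76\cdot\tfrac5{13}>0.
\]

\paragraph{Line (h).} Here $y\le2z$ and $x>0.6y+4z$. The products are $(50z-y)/15\ge0$ and $3x-4y-4z>8z-2.2y\ge0$.
\end{proof}

\end{document}
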